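\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\h}{\mathrm{H}}
\newcommand{\tH}{\tilde{\mathrm{H}}}
\newcommand{\HT}{\mathrm{HT}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\tv}{\tilde{v}}
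\newcommand{\bs}{\bar{\sigma}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ci}{\mathrm{c}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\obs}{\mathrm{obs}}
\newcommand{\Alt}{{\textstyle\bigwedge^2}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\RHom}{RHom}

\begin{document}

\title[A short proof of the atomicity criterion]{A short proof of the atomicity criterion on hyper-Kähler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Beckmann's theorem that a complex on a hyper-Kähler manifold is atomic exactly when its cohomological obstruction map has rank one. It consists of two applications of one elementary lemma, which comes from the representation theory of $\sltwo$. The same argument yields Beckmann's characterization of atomic Lagrangians. We also shorten the proof of formality for polystable atomic bundles.
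\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mukai vectors and the LLV algebra}
The Mukai vector of a sheaf on a K3 surface is a vector in a quadratic space, and much of the theory of such sheaves is phrased in these terms. On a compact irreducible hyper-Kähler manifold $X$ of dimension $2n$, the Mukai vector
\[
v(\CE)=\ch(\CE)\,\td_X^{1/2}\in\h^\ast(X,\BQ)
\]
of an object $\CE\in\Db(X)$ is more complicated. There is still a natural quadratic space, the extended Mukai lattice
\[
\tH(X,\BQ)=\BQ\alpha\oplus\h^2(X,\BQ)\oplus\BQ\beta,
\]
and both spaces are modules over the Looijenga--Lunts--Verbitsky (LLV) algebra $\Fg(X)\cong\so(\tH(X,\BQ))$.

\subsection{Atomic objects}
Beckmann \cite[Def.\ 1.1]{Beckmann} singled out the objects whose Mukai vector has the symmetries of a vector of $\tH(X,\BQ)$. We use his term for cohomology classes as well, and write $\Ann(x)$ for the Lie subalgebra annihilating an element $x$ of a module.

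\begin{defn}
A class $x\in\h^\ast(X,\BQ)$ is \emph{atomic} if $\Ann(x)=\Ann(\tv)$ in $\Fg(X)$ for some $0\neq\tv\in\tH(X,\BQ)$. We then say that $\tv$ \emph{belongs to} $x$. An object $\CE\in\Db(X)$ is \emph{atomic} if $v(\CE)$ is.
\end{defn}

\subsection{The obstruction map}
The space
\[
\HT^2(X)=\h^2(X,\CO_X)\oplus\h^1(X,\CT_X)\oplus\h^0(X,\Alt\CT_X)
\]
of generalized first-order deformations of $X$ acts on cohomology by contraction. The \emph{cohomological obstruction map}
\[
\obs_\CE\colon\HT^2(X)\to\h^\ast(X,\BC),\quad\mu\mapsto\mu\ctr v(\CE)
\]
detects the directions in which $v(\CE)$ ceases to be of Hodge type. Our main purpose is to reprove the following criterion, on which the theory of atomic objects is built.

\begin{thm}[{\cite[Thm.\ 1.2]{Beckmann}}]\label{thm:main}
An object $\CE\in\Db(X)$ is atomic if and only if $\obs_\CE$ has rank one.
\end{thm}

The difficulty is to obtain an equality of two Lie algebras from the rank condition. We deduce both inclusions from the same fact: in a finite-dimensional $\sltwo$-module, a vector killed by two independent elements of $\sltwo$ is invariant. No assumption is made on $b_2(X)$, on the square of $\tv$, or on the components of $v(\CE)$.

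\subsection{Bundles and Lagrangians}
We also give short proofs of two geometric results of \cite{Beckmann}.

\begin{thm}[{\cite[Thm.\ 1.7]{Beckmann}, \cite{MO}}]\label{thm:formal}
If an atomic vector bundle $\CE$ is slope polystable for some Kähler class, then $\RHom(\CE^{\oplus k},\CE^{\oplus k})$ is a formal dg algebra for every $k>0$.
\end{thm}

\begin{thm}[{\cite[Thm.\ 1.8]{Beckmann}}]\label{thm:lagrangian}
For a connected Lagrangian submanifold $\iota\colon L\subset X$, the sheaf $\iota_\ast\CO_L$ is atomic if and only if $\iota^\ast\colon\h^2(X,\BQ)\to\h^2(L,\BQ)$ has rank one and its image contains $\ci_1(L)$.
\end{thm}

\subsection{Organization of results}
Section~\ref{sec:recollections} expresses the relevant operators on cohomology as bivectors. Section~\ref{sec:atomic} contains the Lie theoretic argument and the proof of Theorem~\ref{thm:main}. Apart from Yau's theorem and Hodge theory, this proof quotes only the isomorphism $\Fg(X)\cong\so(\tH(X,\BQ))$, which is already needed to define atomicity. Theorems~\ref{thm:formal} and~\ref{thm:lagrangian} are proved, independently of each other, in Sections~\ref{sec:bundles} and~\ref{sec:lagrangians}. No result of \cite{Beckmann}, \cite{Markman} or \cite{MO} is assumed.

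\subsection{Relation to other work}
Markman \cite[Thm.\ 6.13]{Markman} proved that rank one implies atomicity when $v(\CE)$ has non-zero projection to the Verbitsky component. He generates $\Ann(\tv)$ from the kernel of the obstruction map and its complex conjugate. The opposite inclusion and the rationality of $\tv$ come from a study of that projection.

Beckmann \cite[Prop.\ 3.1, Lem.\ 3.2, Sec.\ 4.1]{Beckmann} removed the assumption, and the recent survey \cite{BMS} refers to him for the result. He uses the equality of the LLV algebra with its Hochschild analogue and determines the dimension of the subalgebra generated by the $\sltwo$-triples attached to the kernel. This is compared with $\dim\Ann(\tv)$, which is computed separately for isotropic and non-isotropic $\tv$. Rationality follows from an injection into a Grassmannian.

We keep two ideas from these proofs. Finding $\tv$ as the normal vector of the kernel is due to Markman, and using $\sltwo$-theory to produce new annihilating operators appears in Beckmann's proof. What we add is Lemma~\ref{lem:key}, together with the observation that it gives both inclusions. As a result we need no generated subalgebras, no dimensions of stabilizers, no decomposition of the cohomology, and no separate treatment of isotropic $\tv$. Lemma~\ref{lem:dictionary} is due to Verbitsky \cite{VerbitskyMirror} and Taelman \cite{Taelman}.

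For Theorem~\ref{thm:formal} the gain is more modest. Beckmann works on the twistor family and applies a formality criterion of Kaledin. Meazzini and Onorati \cite{MO} replaced this by the argument of Deligne--Griffiths--Morgan--Sullivan \cite{DGMS}, and we use their pair of quasi-isomorphisms. The curvature argument in Proposition~\ref{prop:curvature} and the identities \eqref{eq:identities} go back to Verbitsky \cite{VerbitskyBundles}. We reach the former, as in \cite[Sec.\ 5.2]{Beckmann}, by twisting the Mukai vector, but without computing $\tv$. We obtain all of the latter from one Weitzenböck formula. Rotating a Dirac operator by a parallel complex structure is a classical device of Kähler spin geometry \cite{Michelsohn,Kirchberg}.

Theorem~\ref{thm:lagrangian} was extended to immersions by Guo and Liu \cite{GuoLiu}. Our proof shares the Riemann--Roch computation and the use of the Hodge index theorem with \cite[Sec.\ 7.1]{Beckmann}, and it includes a lemma of Voisin \cite{Voisin}. It makes no use of polyvector fields.

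\subsection*{Conventions}
The cup product is written as juxtaposition, and $\wedge$ is reserved for bivectors. A class is \emph{of Hodge type} if it lies in $\bigoplus_p\h^{p,p}(X)$. Numbered references to \cite{Beckmann} and \cite{Markman} follow the arXiv versions.

\section{Recollections}\label{sec:recollections}

\subsection{Bivectors}
For a non-degenerate quadratic space $V$ we identify $\so(V)$ with $\Alt V$ by
\begin{equation}\label{eq:action}
(a\wedge b)(c)=(b,c)\,a-(a,c)\,b.
\end{equation}
Then $[g,a\wedge b]=ga\wedge b+a\wedge gb$. Evaluation at a vector $w\neq0$ is contraction with the linear form $(\,\cdot\,,w)$, so that
\begin{equation}\label{eq:annw}
\Ann(w)=\Alt(w^\perp).
\end{equation}

\subsection{The LLV algebra}
The form on $\tH(X,\BQ)$ extends the Beauville--Bogomolov--Fujiki form on $\h^2(X,\BQ)$. The vectors $\alpha,\beta$ are isotropic and orthogonal to $\h^2(X,\BQ)$, and $(\alpha,\beta)=-1$. Let $h$ act on $\h^k(X,\BQ)$ by $k-2n$, and let $e_\lambda$ be the cup product with $\lambda\in\h^2(X,\BQ)$. By definition, $\Fg(X)\subset\End(\h^\ast(X,\BQ))$ is generated by the $\sltwo$-triples of the form $(e_\lambda,h,\Lambda_\lambda)$.

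\begin{thm}[Looijenga--Lunts \cite{LL}, Verbitsky \cite{VerbitskyCohomology}]
There is an isomorphism $\Fg(X)\cong\so(\tH(X,\BQ))$ under which $e_\lambda=\beta\wedge\lambda$ and $h=2\,\alpha\wedge\beta$.
\end{thm}

For $\lambda,\mu\in\h^2(X,\BC)$ we have
\begin{equation}\label{eq:bracket}
[e_\lambda,\alpha\wedge\mu]=\lambda\wedge\mu+(\lambda,\mu)\,\alpha\wedge\beta.
\end{equation}
The third member of an $\sltwo$-triple is unique, hence $\Lambda_\lambda=\frac{2}{(\lambda,\lambda)}\,\alpha\wedge\lambda$ if $(\lambda,\lambda)\neq0$.

\subsection{Polyvector fields}
By Yau's theorem, each Kähler class is represented by the form $\omega_I$ of a hyper-Kähler metric with complex structures $I,J,K$, where $I$ is the given one. The holomorphic symplectic form is $\sigma=\omega_J+i\omega_K$. The classes $\omega_I,\omega_J,\omega_K$ are pairwise orthogonal and have the same positive square. We put
\[
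V_0=\BC\alpha\oplus\h^{1,1}(X)\oplus\BC\beta,\quad\text{so that}\quad\tH(X,\BC)=\BC\sigma\oplus V_0\oplus\BC\bs.
\]

\begin{lem}[Verbitsky, Taelman]\label{lem:dictionary}
\leavevmode
\begin{enumerate}
\item[(i)] A class is of Hodge type if and only if it is killed by $\sigma\wedge\bs$.
\item[(ii)] The operators of contraction with elements of $\HT^2(X)$ form the subspace $V_0\wedge\bs$ of $\Fg(X)_\BC$.
\end{enumerate}
\end{lem}

\begin{proof}
The pointwise adjoint of multiplication by $\sigma$ is contraction with a parallel non-degenerate bivector field $\pi$, which spans $\h^0(X,\Alt\CT_X)$. On harmonic forms this adjoint is $\Lambda_{\omega_J}-i\Lambda_{\omega_K}$. After a positive rescaling, $\pi$ therefore acts as $\alpha\wedge\bs$.

On $(p,q)$-forms, the commutator of multiplication by $\sigma$ and contraction with $\pi$ is $c(p-n)$ for a constant $c>0$, as on any symplectic vector space. By \eqref{eq:bracket}, this is how $\sigma\wedge\bs+(\sigma,\bs)\,\alpha\wedge\beta$ acts on $\h^{p,q}(X)$. Subtracting the complex conjugate operator, we see that $2\,\sigma\wedge\bs$ acts by $c(p-q)$. This gives (i).

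For $\lambda\in\h^{1,1}(X)$, the commutator of $e_\lambda$ and contraction with $\pi$ is, up to sign, contraction with the image of $\lambda$ under $\pi\colon\h^1(X,\Omega^1_X)\cong\h^1(X,\CT_X)$. By \eqref{eq:bracket} it equals $\lambda\wedge\bs$. Finally, the generator $\bs$ of $\h^2(X,\CO_X)$ acts as $e_{\bs}=\beta\wedge\bs$. This gives (ii).
\end{proof}

\section{Atomic objects and the obstruction map}\label{sec:atomic}

\subsection{A Lie theoretic criterion}
Let $V$ be a non-degenerate complex quadratic space of dimension at least five, and let $x$ be an element of an arbitrary finite-dimensional $\so(V)$-module.

\begin{prop}\label{prop:criterion}
Suppose that $(s\wedge t)x=0$ for linearly independent vectors $s,t\in V$ with $(s,t)\neq0$. Then $\Ann(x)=\Ann(w)$ for some $0\neq w\in V$ if and only if the space $(s\wedge V)x$ is one-dimensional.
\end{prop}

The proof uses the following lemma twice.

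\begin{lem}\label{lem:key}
Let $U\subset V$ be a subspace on which the form has rank at least three, and let $u\in U\setminus U^\perp$. If $u\wedge U$ kills $x$, then $\Alt U$ kills $x$.
\end{lem}

\begin{proof}
The vector $u$ lies in a non-degenerate line or plane in $U$, and the rank assumption allows us to enlarge this to a non-degenerate three-dimensional subspace. Hence the Gram determinant of $u,a,b$ is non-zero for a dense set of pairs $(a,b)\in U\times U$.

For such a pair let $N=\langle u,a,b\rangle$. The annihilator of $x$ in $\Alt N\cong\sltwo$ contains the plane $u\wedge N$, so it is a Borel subalgebra or everything. A highest weight vector of weight zero in a finite-dimensional module is invariant, so it is everything. Thus $(a\wedge b)x=0$ for a dense set of pairs, and therefore for all pairs.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:criterion}]
The dimension of $(s\wedge V)x$ is the codimension of
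\[
W=\{a\in V\mid(s\wedge a)x=0\}.
\]
If $\Ann(x)=\Ann(w)$, then $(s\wedge t)w=0$, which forces $(s,w)=0$. Hence $(s\wedge a)w=(a,w)s$ for all $a$, and $W=w^\perp$ is a hyperplane.

Conversely, suppose that $W=w^\perp$ is a hyperplane. It contains $s$ and $t$, and the form has rank at least $\dim V-2\geq3$ on it. Lemma~\ref{lem:key} for $s\in W$ gives
\[
\Ann(w)=\Alt W\subset\Ann(x).
\]
Now let $g\in\Ann(x)$ and put $u=gw$. As $g$ is skew, $(u,w)=0$. By \eqref{eq:action},
\[
u\wedge a-(a,w)\,g\in\Ann(w)\subset\Ann(x)\quad\text{for all }a\in V,
\]
so $u\wedge V$ kills $x$. If $u$ were non-zero, Lemma~\ref{lem:key} for $u\in V$ would show that all of $\so(V)$ kills $x$, contradicting $W\neq V$. Hence $g\in\Ann(w)$.
\end{proof}

\subsection{Application to cohomology}
We now take $V=\tH(X,\BC)$, which has dimension $b_2(X)+2\geq5$.

\begin{cor}\label{cor:rational}
Let $x\in\h^\ast(X,\BQ)$, and let $s,t\in V$ be as in Proposition~\ref{prop:criterion}. Then $x$ is atomic if and only if $(s\wedge V)x$ is one-dimensional.
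\end{cor}

\begin{proof}
Annihilators of rational vectors commute with extension of scalars. So we only have to see that the line $\BC w$ in the proposition is rational. By \eqref{eq:action} and \eqref{eq:annw}, the common kernel in $V$ of the elements of $\Ann(w)$ is $(w^\perp)^\perp=\BC w$. This kernel is defined over $\BQ$, because $\Ann(w)=\Ann(x)$ is.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The class $x=v(\CE)$ is rational and of Hodge type. By Lemma~\ref{lem:dictionary} we have $(\bs\wedge\sigma)x=0$ and
\[
\im(\obs_\CE)=(\bs\wedge V_0)x=(\bs\wedge V)x.
\]
Apply Corollary~\ref{cor:rational} with $s=\bs$ and $t=\sigma$.
\end{proof}

\subsection{Twisting}\label{subsec:twist}
We record two observations for the remaining sections. Let $\tv=r\alpha+\lambda+m\beta$ belong to an atomic class $x$. Evaluating $e_\mu$ on $\tv$, we find for $\mu\in\h^2(X,\BC)$ that
\begin{equation}\label{eq:cup}
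\mu x=0\iff r\mu+(\mu,\lambda)\beta=0.
\end{equation}
Moreover, for rational $\mu$ the class $\exp(\mu)x$ is atomic and $\exp(e_\mu)\tv$ belongs to it. Indeed, both annihilators are moved by the automorphism $\exp(\operatorname{ad}e_\mu)$ of $\Fg(X)$.

\section{Polystable atomic vector bundles}\label{sec:bundles}

Let $\CE$ be an atomic vector bundle which is slope polystable for the class $\omega_I$, and put $\CF=\CE\otimes\CE^\vee$. A polystable bundle on a compact Kähler manifold has a Hermite--Einstein metric \cite{UY}. The resulting Chern connection $\nabla$ on $\CF$ satisfies the Leibniz rule for composition, and its curvature $\Theta$ is a primitive $(1,1)$-form for $I$.

\subsection{Hyperholomorphicity}
The hypothesis of atomicity enters only through the following statement.

\begin{prop}\label{prop:curvature}
The two-form $\Theta$ is invariant under $I$, $J$ and $K$.
\end{prop}

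\begin{proof}
\emph{Step 1.} We show that $\ch(\CF)$ is of Hodge type for the complex structure $K$. Let $\tv=r\alpha+\lambda+m\beta$ belong to $v(\CE)$. As $\CE$ has positive rank, $\mu\,v(\CE)\neq0$ for every non-zero $\mu\in\h^2(X,\BQ)$. Taking $\mu\perp\lambda$ in \eqref{eq:cup} gives $r\neq0$, and we may assume $r=1$.

The vector $\exp(-e_\lambda)\tv$ lies in $\BQ\alpha\oplus\BQ\beta$, so it is killed by $\omega_I\wedge\omega_J$. The same then holds for $x=\exp(-\lambda)v(\CE)$. The symplectic form of $(X,K)$ is $\tau=\omega_I+i\omega_J$, and Lemma~\ref{lem:dictionary}(i) for $(X,K)$ shows that $x$ is of Hodge type for $K$. So is the class $x^\vee$ obtained by multiplying the component of degree $2j$ by $(-1)^j$. So is $\td_X$, which is a polynomial in the Pontryagin classes. The claim follows from $\ch(\CF)=x\,x^\vee\,\td_X^{-1}$.

\emph{Step 2.} For $z\in\BC$, only the monomial $(\tau\bar\tau)^{n-1}$ contributes to the integral $\int_X\ch_2(\CF)\operatorname{Re}(z\tau)^{2n-2}$, by Step 1. The integral thus depends only on $|z|$, and $z=1,-i$ give
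\begin{equation}\label{eq:energy}
\int_X\ch_2(\CF)\,\omega_I^{2n-2}=\int_X\ch_2(\CF)\,\omega_J^{2n-2}.
\end{equation}
The form $\Theta$ is also primitive for $J$, because $\omega_J$ has type $(2,0)+(0,2)$ for $I$. For $S\in\{I,J\}$ and a real $\omega_S$-primitive two-form $\eta$, the pointwise Hodge--Riemann relation reads
\[
\eta^2\,\omega_S^{2n-2}=-(2n-2)!\,\langle\eta,S^\ast\eta\rangle\,\mathrm{vol}.
\]
We apply it to the coefficients of $\Theta$ in an orthonormal basis of the skew-Hermitian endomorphisms of a fibre. By the Chern--Weil formula, \eqref{eq:energy} becomes
\[
\langle\Theta,J^\ast\Theta\rangle_{L^2}=\langle\Theta,I^\ast\Theta\rangle_{L^2}=\|\Theta\|_{L^2}^2.
\]
Since $J^\ast$ is an isometry, $J^\ast\Theta=\Theta$. Invariance under $K=IJ$ follows.
\end{proof}

\subsection{Formality}
The dg algebra $\RHom(\CE,\CE)$ is represented by the Dolbeault algebra $(A,\db)$, where $A=A^{0,\ast}(X,\CF)$. Let $\Delta=\db\db^\ast+\db^\ast\db$.

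\begin{lem}\label{lem:delta}
There is a derivation $\delta$ of $A$ of degree one such that
\begin{equation}\label{eq:identities}
\delta^2=0,\quad\delta\db+\db\delta=0,\quad\delta\db^\ast+\db^\ast\delta=0,\quad\delta\delta^\ast+\delta^\ast\delta=\Delta.
\end{equation}
\end{lem}

\begin{proof}
Couple $\nabla$ with the Levi-Civita connection on $(0,\ast)$-forms, and let $R$ be the total curvature. The metric is Kähler for $I$, $J$ and $K$, so by Proposition~\ref{prop:curvature} we have $R(Sy,y')=-R(y,Sy')$ for $S=I,J,K$. Hence $R(\rho y,\rho y')=R(y,y')$ for every unit quaternion $\rho$.

For a real tangent vector $y$, let $\varepsilon(y)$ be exterior multiplication by the $(0,1)$-part of the dual covector, and put $c(y)=\varepsilon(y)-\varepsilon(y)^\ast$. Then $\varepsilon(Iy)=i\varepsilon(y)$ and $c(y)^2=-|y|^2/2$. Given a quaternion $\rho$ and a local orthonormal frame $(y_j)$, define
\[
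d_\rho=\sum_j\varepsilon(\rho y_j)\nabla_{y_j},\quad\text{so that}\quad d_\rho+d_\rho^\ast=\sum_jc(\rho y_j)\nabla_{y_j}.
\]
Each $d_\rho$ is a derivation of degree one, and $d_1=\db$. Since $c$ and $\rho$ are parallel, for $|\rho|=1$ we get
\[
(d_\rho+d_\rho^\ast)^2=\tfrac12\nabla^\ast\nabla+\tfrac12\sum_{j,l}c(\rho y_j)\,c(\rho y_l)\,R(y_j,y_l).
\]
We may replace $R(y_j,y_l)$ by $R(\rho y_j,\rho y_l)$, and $(\rho y_j)$ is again an orthonormal frame. The right-hand side is therefore independent of $\rho$, and so equals $\Delta$.

Put $\delta=d_J$. For $a,b\in\BC=\BR\oplus\BR I$ we have $d_{a+bJ}=a\db+b\delta$. By homogeneity,
\[
(a\db+b\delta+\bar a\db^\ast+\bar b\delta^\ast)^2=(a\bar a+b\bar b)\Delta.
\]
Comparing the coefficients of $b^2$, $ab$, $\bar ab$ and $b\bar b$ gives \eqref{eq:identities}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formal}]
The bundle $\CE^{\oplus k}$ is again atomic and polystable, so we may assume $k=1$. By Lemma~\ref{lem:delta}, $Z=\Ker(\delta)$ is a dg subalgebra of $(A,\db)$ and $B=\im(\delta)$ is a dg ideal of $Z$. As $\Delta$ is also the Laplacian of $\delta$, Hodge theory gives $Z=\CH\oplus B$ with $\CH=\Ker(\Delta)$, and $\Delta$ is invertible on $B$. On the other hand, $\db^\ast$ preserves $B$, so $\Delta$ is null-homotopic on the complex $(B,\db)$. Hence this complex is acyclic.

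It follows that $\CH$ maps isomorphically to the cohomology of each of the dg algebras
\[
(A,\db)\hookleftarrow(Z,\db)\twoheadrightarrow(Z/B,0).
\]
Both arrows are thus quasi-isomorphisms.
\end{proof}

\section{Atomic Lagrangians}\label{sec:lagrangians}

Theorem~\ref{thm:main} came from Corollary~\ref{cor:rational} for the pair $\bs,\sigma$. For Lagrangians we use the pair $\beta,\alpha$ instead.

\begin{cor}\label{cor:middle}
A class $x\in\h^{2n}(X,\BQ)$ is atomic if and only if the map $\mu\mapsto\mu x$ on $\h^2(X,\BQ)$ has rank one.
\end{cor}

\begin{proof}
The operator $\beta\wedge\alpha=-h/2$ kills $x$, and $(\beta\wedge V)x=\h^2(X,\BC)\,x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lagrangian}]
\emph{Step 1.} The normal bundle of $L$ is $\Omega^1_L$, and the Todd series $Q(z)=z/(1-e^{-z})$ satisfies $Q(z)/Q(-z)=e^z$. Grothendieck--Riemann--Roch therefore gives
\[
x\coloneqq v(\iota_\ast\CO_L)=\iota_\ast\bigl(\td(\CT_L)^{1/2}\,\td(\Omega^1_L)^{-1/2}\bigr)=\iota_\ast\exp(\ci_1(L)/2).
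\]
Next, for a real $(1,1)$-class $\gamma$ on $L$ we have
\begin{equation}\label{eq:index}
\iota_\ast\gamma=0\ \text{ and }\ \iota_\ast(\gamma^2)=0\quad\Longrightarrow\quad\gamma=0.
\end{equation}
Indeed, for a Kähler class $\omega$ on $X$ the hypotheses give $\int_L\gamma\,\iota^\ast\omega^{n-1}=0$ and $\int_L\gamma^2\,\iota^\ast\omega^{n-2}=0$, and the Hodge index theorem applies. If $n=1$, the first equation suffices.

Since $\iota^\ast\sigma=0$, the class $\iota^\ast\mu$ is of type $(1,1)$ for every $\mu\in\h^2(X,\BQ)$. By \eqref{eq:index} and the projection formula, $\iota^\ast\mu=0$ if and only if $\mu[L]=0$. Corollary~\ref{cor:middle} now shows that the class $[L]\in\h^{2n}(X,\BQ)$ is atomic if and only if $\iota^\ast$ has rank one.

\emph{Step 2.} If $\ci_1(L)/2=\iota^\ast\mu$ for a rational class $\mu$, then $x=\exp(\mu)[L]$. By Section~\ref{subsec:twist} and Step 1, $x$ is then atomic if and only if $\iota^\ast$ has rank one.

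\emph{Step 3.} It remains to find such a $\mu$ when $x$ is atomic. Let $\tv=r\alpha+\lambda+m\beta$ belong to $x$. Since $\sigma x=0$ and $\omega x\neq0$, we get $r=0$ and $\lambda\neq0$ from \eqref{eq:cup}. Choose $\mu\in\h^2(X,\BQ)$ with $(\mu,\lambda)=m$. Then $\exp(-e_\mu)\tv=\lambda$ is killed by $h$, and hence so is
\[
\exp(-\mu)x=\iota_\ast\exp(\gamma),\quad\text{where }\gamma=\ci_1(L)/2-\iota^\ast\mu.
\]
This class is therefore concentrated in degree $2n$, and \eqref{eq:index} gives $\gamma=0$.
\end{proof}

\end{document}
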